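\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\arxiv}[1]{{\tt arXiv:#1}}
\newcommand{\kk}{\Bbbk}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Par}{\mathcal{P}ar}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bi}{\mathbf{i}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\triv}{triv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
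\allowdisplaybreaks

\begin{document}

\title[Blocks of the partition category]{Equivalences between blocks of the
partition category in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic zero, all non-simple blocks of the partition category are
Morita equivalent, by a theorem of Comes and Ostrik. We solve the same
classification problem in characteristic $p>0$, for every parameter in the
prime field. The blocks are indexed by $p$-cores. We prove that all of them are
derived equivalent and that no two of them are Morita equivalent. We also
present each block by a quiver with homogeneous relations, and express the
standard multiplicities of its projective modules as decomposition numbers of
general linear groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $\kk$ be a field of characteristic $p\geq 0$ and fix $t\in\kk$. The
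\emph{partition category} $\Par_t$ has the natural numbers as its objects. Its
morphisms are linear combinations of partition diagrams, a floating component
being evaluated as $t$. Its endomorphism algebras are the partition algebras
$P_k(t)$, and adjoining direct sums and summands produces the interpolation
category of Deligne \cite{Del}. Like Brundan and Vargas \cite{BV}, we study it
through the modules over its path algebra
$$
Par_t:=\bigoplus_{k,l\in\N}\Hom_{\Par_t}(k,l).
$$

For $p=0$, this algebra is semisimple unless $t\in\N$ \cite{Del}. For
$t\in\N$, Comes and Ostrik \cite{CO}, using results of Martin \cite{Mar}, proved
that the non-simple blocks are indexed by the partitions of $t$, and that each
is Morita equivalent to the same zigzag algebra on a half-infinite line. In
particular, the indecomposable projectives are known. This is the main theorem
of \cite{BV}, where it is given a new proof by means of highest weight theory
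and Jucys-Murphy elements.

Less is known for $p>0$. Bowman, De Visscher and King \cite{BDK} determined
which cell modules of $P_k(t)$ lie in a common block when $t\neq0$, both for
fixed $k$ and in the limit. If $t\notin\F_p$, the blocks are just given by those
of the symmetric groups \cite[Th.~7.2]{BDK}, so the condition $t\in\F_p$ is the
counterpart of $t\in\N$. Shalile \cite{Sha} identified the blocks with weight
spaces in an analog of Fock space. Decomposition numbers were found for $k<p$ by
Shalile and by King \cite{Kin}, who also treated some further special cases. In
another direction, Harman \cite{H1} and Ganapathy, Harman and Snowden \cite{GHS}
have studied larger tensor categories depending on a $p$-adic parameter. To our
knowledge, the question of which blocks of $Par_t$ are equivalent has not been
answered for any $p>0$.

This article answers it. To state the result, recall that the irreducible
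$Par_t$-modules $L(\mu)$ and their projective covers $P(\mu)$ are indexed by the
$p$-restricted partitions, and that each Specht module $S(\lambda)$ gives rise
to a standard module $\Delta(\lambda)$. Let
$\lambda(n):=(n-|\lambda|,\lambda_1,\lambda_2,\dots)$. For a partition $\xi$ of
$n$, let $W(\xi)$ and $V(\xi)$ be the Weyl module and the irreducible module of
highest weight $\xi$ for $GL_n$ in characteristic $p$.

\begin{theorem*}
Let $\kk$ be any field of characteristic $p>0$.
\begin{enumerate}
\item For $t\in\F_p$, the blocks of $Par_t$ are indexed by the $p$-cores
$\kappa$ with $|\kappa|\equiv t\pmod p$. Let $B_\kappa$ be the basic algebra of
the block indexed by $\kappa$.
\item For any two $p$-cores $\kappa$ and $\kappa'$, the algebras $B_\kappa$ and
$B_{\kappa'}$ are derived equivalent.
\item They are Morita equivalent if and only if $\kappa=\kappa'$.
\item $B_\kappa$ is Morita equivalent to the $\Z$-graded algebra $K_\kappa$
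given by the quiver and relations of Definition~\ref{Kdef} and \S\ref{sblocks}.
\item For $t\in\F_p$, the module $P(\mu)$ has a finite filtration by the modules
$\Delta(\lambda)$ with $|\lambda|\leq|\mu|$, in which $\Delta(\lambda)$ occurs
$$
[\Delta(\lambda):L(\mu)]=[W(\lambda(n)):V(\mu(n))]
$$
times. Here $n$ is any integer with $n\geq2|\mu|$ and $n\equiv t\pmod p$.
\end{enumerate}
\end{theorem*}

The five parts are Theorems~\ref{blocks}, \ref{derived} and \ref{morita},
Corollary~\ref{Kblock} and Theorem~\ref{proj}. The main new assertions are (2),
(3) and (4); note that (2) and (3) compare blocks for different values of $t$
as well as for the same value. For $t\neq0$, part (1) is a reformulation of the
result of \cite{BDK}. We prove it again because we need a finer statement. Part
(5) follows quickly from Schur-Weyl duality and a theorem of James \cite{Jam},
and is close in spirit to the periodicity results of \cite{H1}. We do not obtain
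Loewy diagrams or an elementary formula for the multiplicities, as one has when
$p=0$. Indeed, the numbers in (5) include all decomposition numbers of all
symmetric groups.

The proof of (3) starts from the observation that $B_\kappa$ is stratified by an
infinite sequence of blocks of symmetric groups. We show that this
stratification can be recovered from the algebra alone, and that the positions
of its semisimple strata determine $\kappa$. The idea of separating blocks by a
uniqueness theorem of this kind is due to Coulembier \cite{Cou}, who treated
quasi-hereditary algebras with duality; see also \cite{MP,Tsu}. Our strata are
not local algebras, so we prove a version suited to them in
Theorem~\ref{unique}. The characteristic zero theorem is used to link
consecutive strata, much as in \cite{BDK}.

For (2), we take a limit of the equivalences of Chuang and Rouquier \cite{CR} as
the weight of the block tends to infinity. The limit is formed with an
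ultrafilter, an idea of Deligne explained in \cite{H2}. It is essential that
\cite{CR} provides equivalences of homotopy categories, since the projective
$Par_t$-modules correspond to modules for symmetric groups that are not
projective.

Finally, (4) comes from applying the isomorphism of Brundan and Kleshchev
\cite{BK} and Rouquier \cite{Rou} to Deligne's objects of ``$k$ distinct
points.'' It works for $p=0$ too, and it gives a $\Z$-grading on every partition
algebra with integral parameter. A grading of this type on Brauer algebras in
characteristic zero was constructed by Li \cite{Li}.

\section{Stratified algebras and symmetric groups}

This section contains the parts of the argument that do not involve partition
diagrams. We prove the uniqueness theorem for stratifications, record the facts
about symmetric groups that will be quoted later, and establish a lemma about
cores.

\subsection{Basic algebras}
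Our algebras are locally unital and locally finite-dimensional, as in
\cite[\S2]{BS}. Thus $B=\bigoplus_{\mu,\nu\in\Lambda}e_\mu Be_\nu$ for a
distinguished family of orthogonal idempotents, each $e_\mu Be_\nu$ is
finite-dimensional, and modules satisfy $V=\bigoplus_\mu e_\mu V$. We call $B$
\emph{basic} if the modules $Be_\mu$ are indecomposable and pairwise
non-isomorphic. A Morita equivalence preserves finitely generated indecomposable
projectives. Hence two basic algebras are Morita equivalent only if there is an
isomorphism between them matching their distinguished idempotents. Two algebras
are \emph{derived equivalent} if the unbounded derived categories of their
module categories are equivalent as triangulated categories.

Let $B$ be basic. For a finite set $\Gamma\subseteq\Lambda$, put
$e_\Gamma:=\sum_{\mu\in\Gamma}e_\mu$. The ideal $Be_\Gamma B$ contains $e_\nu$
if and only if $\nu\in\Gamma$, and the quotient by this ideal is basic with
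distinguished idempotents indexed by $\Lambda\setminus\Gamma$.

\subsection{Uniqueness of chains}
We continue to assume that $B$ is basic.

\begin{definition}\label{chaindef}
A finite non-empty set $\Gamma\subseteq\Lambda$ is \emph{initial} for $B$ if
$e:=e_\Gamma$ has the following properties.
\begin{itemize}
\item[(I1)] $eBe$ is an indecomposable symmetric algebra.
\item[(I2)] $Be$ and $eB$ are projective as right and left $eBe$-modules,
respectively.
\item[(I3)] Multiplication $Be\otimes_{eBe}eB\to B$ is injective.
\end{itemize}
Given a decomposition $\Lambda=\Lambda_0\sqcup\Lambda_1\sqcup\cdots$ into finite
non-empty sets, let $N_j$ be the ideal generated by
$e_{\Lambda_0},\dots,e_{\Lambda_{j-1}}$, so that $N_0=0$. The decomposition is a
\emph{chain} for $B$ if the following hold for every $j\geq0$.
\begin{itemize}
\item[(C1)] $\Lambda_j$ is initial for $B/N_j$.
\item[(C2)] $\dim e_\mu(B/N_j)e_\nu=\dim e_\nu(B/N_j)e_\mu$ for all
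$\mu,\nu\in\Lambda$.
\item[(C3)] $e_{\Lambda_{j+1}}(B/N_j)e_{\Lambda_j}\neq0$.
\end{itemize}
The algebra $e_{\Lambda_j}(B/N_j)e_{\Lambda_j}$ is the $j$th \emph{stratum} of
the chain.
\end{definition}

\begin{theorem}\label{unique}
A basic algebra has at most one chain.
\end{theorem}

\begin{proof}
Let $(\Lambda_j)_{j\geq0}$ be a chain for $B$. We show that any initial set
$\Gamma$ for $B$ equals $\Lambda_0$. The theorem then follows by induction,
since $(\Lambda_j)_{j\geq1}$ is a chain for $B/N_1$.

Put $f:=e_\Gamma$ and choose $j$ minimal such that $e_{\Lambda_j}Bf\neq0$. By
(C2), we also have $fBe_{\Lambda_i}=0$ for $i<j$. Therefore
\begin{equation}\label{orth}
N_jf=0=fN_j.
\end{equation}
Let $\bar B:=B/N_j$, $e:=e_{\Lambda_j}$, $R:=e\bar Be$ and $R':=fBf$. By
\eqref{orth}, we can identify $Bf$ with $\bar Bf$ and $fB$ with $f\bar B$.

We first prove that $\Gamma\subseteq\Lambda_j$. Consider the two-sided ideal
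$M:=f\bar Be\bar Bf$ of $R'$. By (I3) for $\Lambda_j$, it is isomorphic to
$fBe\otimes_ReBf$. The left $R$-module $eBf$ is non-zero and projective, so it
is a non-empty direct sum of modules $Re_\mu$, and each $\mu$ that occurs
satisfies $e_\mu Bf\neq0$. As a left $R'$-module, $M$ is the corresponding
direct sum of the modules $fBe_\mu$. These are non-zero by (C2) and projective
by (I2) for $\Gamma$. Since $R'$ is self-injective, it follows that
$M=R'\epsilon$ for a non-zero idempotent $\epsilon$. The same argument on the
other side gives $M=\epsilon'R'$ for an idempotent $\epsilon'$. Then
$\epsilon=\epsilon'\epsilon=\epsilon'$ is an identity element for the ideal $M$,
so it is central in $R'$. By (I1), $\epsilon=f$. Thus $f\in\bar Be\bar B$. The
idempotents $e_\mu\ (\mu\in\Gamma)$ are non-zero in $\bar B$ by \eqref{orth}, so
$\Gamma\subseteq\Lambda_j$.

Next we prove that $\Gamma=\Lambda_j$. We now know that $eBf=Rf$ and $R'=fRf$.
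Take $\nu\in\Lambda_j\setminus\Gamma$ and consider the subspace
$V:=eBfBe_\nu$ of $B$, which is a left $R$-module by \eqref{orth}. By (I3) for
$\Gamma$, we have $V\cong Rf\otimes_{R'}fBe_\nu$. By (I2) for $\Gamma$, this is
a direct sum of modules $Re_\mu$ with $\mu\in\Gamma$. As $R$ is symmetric, the
socle of $Re_\mu$ is isomorphic to its head, so no non-zero submodule of $V$ is
annihilated by $f$. On the other hand, the quotient map $B\to\bar B$ restricts
to an $R$-module homomorphism $V\to Re_\nu$ whose kernel is annihilated by $f$,
again by \eqref{orth}. Hence $V$ embeds in $Re_\nu$. The module $V$ is
injective, while $Re_\nu$ is indecomposable and not isomorphic to $V$, so $V=0$.
It follows that $fRe_\nu=fV=0$, and $e_\nu Rf=0$ by (C2). This holds for all
$\nu\in\Lambda_j\setminus\Gamma$, so $f$ is central in $R$, and $f=e$ by (I1).

Finally, if $j>0$, then (C2) and (C3) give $e_{\Lambda_{j-1}}Bf\neq0$. This
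contradicts the choice of $j$.
\end{proof}

\subsection{Modules for symmetric groups}\label{ssym}
Assume for the rest of the section that $p>0$. All congruences are modulo $p$.
Our general reference is \cite{JK}. The Specht modules $S(\lambda)$ are defined
over $\Z$. The irreducible $\kk S_k$-modules are self-dual, absolutely
irreducible and defined over $\F_p$. We label them as $D(\mu)$ by the
$p$-restricted partitions of $k$, so that $[S(\mu):D(\mu)]=1$ and
$[S(\lambda):D(\mu)]=0$ unless $\lambda\trianglerighteq\mu$. By cellularity
\cite{GL}, a finite-dimensional projective module $Q$ has a filtration by Specht
modules in which $S(\lambda)$ occurs $\dim\Hom(Q,S(\lambda))$ times.

The blocks of the symmetric groups are labelled by a $p$-core $\gamma$ and a
weight $w\in\N$. We write $b(\gamma,w)$ for the corresponding block algebra of
$\kk S_{|\gamma|+pw}$. It is semisimple if and only if $w=0$.

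The indecomposable summands of the permutation modules on cosets of Young
subgroups of $S_n$ are the \emph{Young modules} $Y(\eta)$, indexed by the
partitions of $n$. Over $\F_p$, each lifts uniquely to a summand of a
permutation $\Z_pS_n$-module. By \cite{Jam}, the ordinary character of the lift
of $Y(\eta)$ is
\begin{equation}\label{james}
\sum_\xi\,[W(\xi):V(\eta)]\,\chi^\xi.
\end{equation}
In particular, $\eta$ is the lexicographically least label of a constituent of
this character, and $Y(\eta)$ lies in the same block as $S(\eta)$.

Let $E=\bigoplus_{i\in\F_p}E_i$ and $F=\bigoplus_{i\in\F_p}F_i$ be the induction
and restriction functors between consecutive symmetric groups, decomposed by
residue. If a $p$-core $\kappa$ has $m\geq1$ addable nodes of residue $i$, then
adding all of them gives another $p$-core $\kappa'$. Every $p$-core is reached
from $\varnothing$ by a sequence of such steps.

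\begin{theorem}[{Chuang-Rouquier \cite[\S6.1, Th.~6.4, \S7.1]{CR}}]\label{CR}
Let $\kappa,\kappa',i,m$ be as just described and let $w\in\N$. There is a
bounded complex $\Theta_w$ of functors from finite-dimensional
$b(\kappa,w)$-modules to finite-dimensional $b(\kappa',w)$-modules which induces
an equivalence between the bounded homotopy categories. It is zero in positive
degrees, and its term in degree $-r$ is a summand of $E_i^{m+r}F_i^r$.
\end{theorem}

\subsection{Cores}
For a partition $\rho$, let $\beta(\rho):=\{\rho_i-i\mid i\geq1\}$. Let
$c_j:=\rho_{j+1}-j$ for $j\geq0$, and
$C(\rho):=\{c_0>c_1>\cdots\}=\beta(\rho)+1$. As in \cite{CO,BV}, define
$$
\rho^{(j)}:=(\rho_1+1,\dots,\rho_j+1,\rho_{j+2},\rho_{j+3},\dots).
$$
Then
\begin{equation}\label{beads}
\beta(\rho^{(j)})=C(\rho)\setminus\{c_j\},\qquad|\rho^{(j)}|=|\rho|-c_j.
\end{equation}
In particular, $|\rho^{(j)}|$ strictly increases with $j$. If
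$n\geq|\lambda|+\lambda_1$, then $\lambda(n)$ is a partition,
$\lambda(n)^{(0)}=\lambda$, and
$C(\lambda(n))=\beta(\lambda)\sqcup\{n-|\lambda|\}$.

Write $X\sim Y$ if, for $N\gg0$, the sets $X\cap[-N,\infty)$ and
$Y\cap[-N,\infty)$ have equally many elements in each residue class. Recall that
$\lambda$ and $\mu$ have the same $p$-core if and only if
$\beta(\lambda)\sim\beta(\mu)$, and that $\lambda$ is a $p$-core if and only if
$\beta(\lambda)$ is closed under subtracting $p$. Both statements remain true
with $C$ in place of $\beta$.

For a $p$-core $\kappa$, let $b_{\kappa,j}$ be the block containing
$S(\kappa^{(j)})$, and let
$$
Z(\kappa):=\{j\in\N\mid b_{\kappa,j}\text{ is semisimple}\}.
$$

\begin{lemma}\label{cores}
\begin{enumerate}
\item If $S(\lambda)$ lies in $b_{\kappa,j}$, then $\lambda(n)$ has $p$-core
$\kappa$ for all $n\geq|\lambda|+\lambda_1$ with $n\equiv|\kappa|$.
\item Let $t\in\F_p$. Every block of every symmetric group equals $b_{\kappa,j}$
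for a unique pair $(\kappa,j)$ with $|\kappa|\equiv t$.
\item If $Z(\kappa)=Z(\kappa')$ then $\kappa=\kappa'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Throughout, $c_0>c_1>\cdots$ are the elements of $C(\kappa)$.

(1) We have $\beta(\lambda)\sim\beta(\kappa^{(j)})$ and
$n-|\lambda|\equiv|\kappa|-|\kappa^{(j)}|=c_j$. Hence
$C(\lambda(n))\sim C(\kappa)$ by \eqref{beads}.

(2) The block determines $\kappa$ by (1), and then its degree determines $j$.
For existence, take a block $b(\gamma,w)$. Let $c$ be the least integer outside
$\beta(\gamma)$ with $c\equiv t-|\gamma|$. The set $\beta(\gamma)\cup\{c\}$ is
closed under subtracting $p$, so it is $C(\kappa)$ for a $p$-core $\kappa$. By
\eqref{beads}, $|\kappa|=|\gamma|+c\equiv t$. Choose $j$ with $c_j=c-pw$. Then
$\kappa^{(j)}$ has $p$-core $\gamma$ and size $|\gamma|+pw$.

(3) By \eqref{beads}, $\kappa^{(j)}$ is a $p$-core if and only if
$c_j+p\notin C(\kappa)$. Define $s:\N\to\N$ by $c_{s(j)}=c_j-p$. This function
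is strictly increasing with image $\N\setminus Z(\kappa)$, so it is determined
by $Z(\kappa)$. Since $c_l=-l$ for $l\gg0$, we have
$c_j=c_{s^r(j)}+rp=rp-s^r(j)$ for $r\gg0$. Thus $s$ determines $\kappa$.
\end{proof}

\begin{example}
The $2$-cores are the staircases $\kappa=(r,r-1,\dots,1)$ for $r\geq0$. For
these, $Z(\kappa)=\{0,r+1\}$.
\end{example}

\section{The partition category and its projective modules}

Here we set up the standard modules over an arbitrary ground ring. Reduction
modulo $p$ then allows us to identify the indecomposable projectives with Young
modules.

\subsection{Partition diagrams}\label{sdiag}
Let $R$ be a commutative ring and $t\in R$. A \emph{partition diagram} from $k$
to $l$ is a set partition of a row of $k$ bottom points and a row of $l$ top
points. These diagrams form an $R$-basis of $\Hom_{\Par_t}(k,l)$. They are
composed by stacking, each component that meets neither boundary being replaced
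by a factor $t$. We abbreviate $A:=Par_t$, write $1_k$ for the identity of $k$,
and put $P_k(t):=1_kA1_k$. Turning diagrams upside down defines an
anti-involution $\sigma$ of $A$. Let $\cC_t$ be the additive Karoubi envelope of
$\Par_t$.

Suppose that $n\in\N$ has image $t$ in $R$, and let $U_n=R^n$ be the natural
permutation module of $S_n$. There is a functor $\psi_n$ from $\cC_t$ to
$RS_n$-modules sending $k$ to $U_n^{\otimes k}$. A matrix entry of the image of
a diagram is indexed by a labelling of its points with elements of
$\{1,\dots,n\}$. It is $1$ if the labelling is constant on each part, and $0$
otherwise. So the image of a diagram is the sum of the $S_n$-orbit sums attached
to its coarsenings with at most $n$ parts. By unitriangularity, over any $R$,
\begin{equation}\label{SW}
\psi_n:\Hom_{\Par_t}(k,l)\xrightarrow{\ \sim\ }
\Hom_{RS_n}(U_n^{\otimes k},U_n^{\otimes l})\qquad\text{if }n\geq k+l.
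\end{equation}

\subsection{Standard and irreducible modules}\label{sstd}
Let $J_k$ be the ideal of $A$ generated by $1_0,\dots,1_{k-1}$, and
$A_k:=A/J_k$. The ideal $J_k$ is spanned by the diagrams in which fewer than $k$
parts meet both rows. A diagram in which exactly $k$ parts meet both rows
factors through the object $k$, uniquely up to the action of $S_k$. This is the
triangular decomposition of \cite[\S6]{SaS} and \cite[Th.~3.2]{BV}, and it does
not depend on $R$. It shows that $1_kA_k1_k=RS_k$, that $A_k1_k$ and $1_kA_k$
are free over $RS_k$, and that multiplication is an isomorphism
\begin{equation}\label{tri}
A_k1_k\otimes_{RS_k}1_kA_k\xrightarrow{\ \sim\ }J_{k+1}/J_k.
\end{equation}
For an $RS_k$-module $V$, put $\Delta(V):=A_k1_k\otimes_{RS_k}V$. This is an
exact functor. The \emph{standard module} $\Delta(\lambda):=\Delta(S(\lambda))$
is $R$-free and commutes with base change.

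Now let $R=\kk$ have characteristic $p>0$, and let $t\in\F_p$. If $L$ is an
irreducible $A$-module and $k$ is minimal with $1_kL\neq0$, then $1_kL$ is an
irreducible $\kk S_k$-module, and this gives a bijection on isomorphism classes;
see \cite[\S5.5]{BS} or \cite{Xi}. Let $L(\mu)$ correspond to $D(\mu)$. It is
absolutely irreducible and defined over $\F_p$. Choose orthogonal primitive
idempotents $e_\mu\in P_{|\mu|}(t)$, defined over $\F_p$, with
$e_\mu L(\mu)\neq0$. Then $P(\mu)=Ae_\mu$, and $[V:L(\mu)]=\dim e_\mu V$ for any
locally finite-dimensional module $V$. Let $X(\mu)\in\cC_t$ be the image of
$e_\mu$. These are the indecomposable objects of $\cC_t$.

The image of $e_\mu$ in $\kk S_{|\mu|}$ is a primitive idempotent belonging to
$D(\mu)$. Since $D(\mu)$ is self-dual, $\sigma(e_\mu)$ is conjugate to $e_\mu$.
As $\sigma(J_k)=J_k$, we deduce that
\begin{equation}\label{cartan}
\dim e_\mu A_ke_\nu=\dim e_\nu A_ke_\mu.
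\end{equation}
Also, $A1_l$ is a direct sum of modules $P(\mu)$ with $|\mu|\leq l$. Hence $J_k$
is generated by the $e_\mu$ with $|\mu|<k$.

\subsection{Reduction modulo $p$}
Let $\KK$ be an algebraic closure of $\mathbb Q_p$. We need two results from
characteristic zero. The first is part of the theorem of Comes and Ostrik, in
the form given in \cite[Th.~5.24(i)]{BV}. The second is Schur-Weyl duality; see
\cite[\S3]{HR} or \cite[Prop.~6.4]{Del}.

\begin{theorem}\label{char0}
Work over $\KK$ with parameter $n\in\N$.
\begin{enumerate}
\item If $\rho$ is a partition of $n$ and $j\geq0$, then
$\Delta_\KK(\rho^{(j)})$ has the irreducible head $L_\KK(\rho^{(j+1)})$ of
$\Delta_\KK(\rho^{(j+1)})$ as a composition factor.
\item If $n\geq2k$, then
$U_n^{\otimes k}\cong\bigoplus_{|\lambda|\leq k}S_\KK(\lambda(n))\boxtimes
1_k\Delta_\KK(\lambda)$ as modules over $\KK S_n\otimes P_k(n)$.
\end{enumerate}
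\end{theorem}

Let $\mu$ be a $p$-restricted partition of $k$, and let $n\in\N$ satisfy
$n\equiv t$. The algebra $P_k(t)$ over $\F_p$ is the reduction of $P_k(n)$ over
$\Z_p$, so $e_\mu$ lifts to an idempotent $\tilde e_\mu\in P_k(n)$. Computing
the rank of the free $\Z_p$-module $\tilde e_\mu\Delta_{\Z_p}(\lambda)$ in two
ways gives
\begin{equation}\label{lift}
[\Delta(\lambda):L(\mu)]=\dim_\KK\tilde e_\mu\Delta_\KK(\lambda).
\end{equation}

\begin{lemma}\label{link}
Let $\rho$ be a partition with $|\rho|\equiv t$, and let $\mu$ be $p$-restricted
with $|\mu|=|\rho^{(j+1)}|$. Then
$[\Delta(\rho^{(j)}):L(\mu)]\geq[S(\rho^{(j+1)}):D(\mu)]$.
\end{lemma}

\begin{proof}
Take $n=|\rho|$ and $k=|\mu|$. By \eqref{lift} and Theorem~\ref{char0}(1), the
left hand side is at least $\dim\tilde e_\mu L_\KK(\rho^{(j+1)})$. The algebra
$P_k(n)$ acts on $1_kL_\KK(\rho^{(j+1)})=S_\KK(\rho^{(j+1)})$ through $\Z_pS_k$,
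where the image of $\tilde e_\mu$ lifts a primitive idempotent belonging to
$D(\mu)$. So this dimension is $[S(\rho^{(j+1)}):D(\mu)]$.
\end{proof}

\begin{remark}
Taking $j=0$ and $\rho=\lambda(n)$ for growing $n\equiv t$, the lemma shows that
every $\Delta(\lambda)$ has infinite length. In characteristic zero, the length
is at most two.
\end{remark}

\begin{theorem}\label{proj}
Let $\mu$ be a $p$-restricted partition of $k$, and let $n\geq2k$ satisfy
$n\equiv t$. Then $\psi_nX(\mu)\cong Y(\mu(n))$. The module $P(\mu)$ has a
finite filtration by the $\Delta(\lambda)$ with $|\lambda|\leq k$, in which
$\Delta(\lambda)$ occurs
$$
[\Delta(\lambda):L(\mu)]=[W(\lambda(n)):V(\mu(n))]
$$
times.
\end{theorem}

\begin{proof}
We may assume that $\kk=\F_p$. By \eqref{SW}, $\psi_nX(\mu)$ has the local
endomorphism algebra $e_\mu Ae_\mu$. It is a summand of $U_n^{\otimes k}$, so it
is a Young module. By Theorem~\ref{char0}(2) and \eqref{lift}, its lift
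$\tilde e_\mu U_n^{\otimes k}$ has character
$$
\sum_{|\lambda|\leq k}[\Delta(\lambda):L(\mu)]\,\chi^{\lambda(n)}.
$$
For $|\lambda|=k$ the coefficient is $[S(\lambda):D(\mu)]$, while for
$|\lambda|<k$ the first part of $\lambda(n)$ exceeds that of $\mu(n)$. So the
lexicographically least label of a constituent is $\mu(n)$. Comparing with
\eqref{james} identifies the Young module and proves the displayed equality.

Next, $P(\mu)$ is filtered by the submodules $J_le_\mu$ for $0\leq l\leq k+1$.
By \eqref{tri}, the sections are $\Delta(Q_l)$, where $Q_l:=1_lA_le_\mu$ is a
projective $\kk S_l$-module. Refine the filtration using Specht filtrations of
the $Q_l$. For $|\lambda|=l$, the module $\Delta(\lambda)$ then occurs
$\dim\Hom(Q_l,S(\lambda))$ times. For any finite-dimensional projective
$\kk S_l$-module $Q$ and any finite-dimensional $V$, we have
$\dim\Hom(Q,V)=\dim Q^\sigma\otimes_{\kk S_l}V$, where $Q^\sigma$ is $Q$ made
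into a right module through $\sigma$. Indeed, if $Q=\kk S_le$ for a primitive
idempotent $e$, these spaces are $eV$ and $\sigma(e)V$, and $\sigma(e)$ is
conjugate to $e$. As $Q_l^\sigma\cong\sigma(e_\mu)A_l1_l$, the multiplicity is
$\dim\sigma(e_\mu)\Delta(\lambda)=[\Delta(\lambda):L(\mu)]$.
\end{proof}

\section{A graded presentation via Jucys-Murphy elements}

In this section, $p\geq0$ is arbitrary, $I$ is the image of $\Z$ in $\kk$, and
$t\in I$. We replace $Par_t$ by a Morita equivalent algebra with a short
presentation, then rewrite that presentation in homogeneous form. Several times
we use the following consequence of \eqref{SW}: an identity between morphisms
that are defined over $\Z[T]$, with parameter $T$, can be checked by applying
$\psi_n$ for all large $n$.

\subsection{Distinct points}
For $1\leq a<b\leq k$, let $\epsilon_{a,b}\in P_k(t)$ be obtained from the
identity diagram by merging its $a$th and $b$th parts. These are commuting
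idempotents. Let $[k]\in\cC_t$ be the image of
$\pi_k:=\prod_{a<b}(1-\epsilon_{a,b})$. Then $\psi_n[k]$ is the permutation
module on tuples $(a_1,\dots,a_k)$ with distinct entries. These are the objects
from which Deligne starts in \cite[\S2]{Del}. Sorting arbitrary tuples by their
pattern of equal entries gives
\begin{equation}\label{stirling}
k\cong\bigoplus_\Pi\,[\,\#\Pi\,],
\end{equation}
summing over the set partitions $\Pi$ of $\{1,\dots,k\}$, with $\#\Pi$ the
number of parts. Hence $A$ is Morita equivalent to
$$
H_t:=\bigoplus_{k,l\in\N}\pi_lA\pi_k.
$$
Define $s_r:[k]\to[k]$ for $1\leq r<k$, $u:[k]\to[k+1]$ and $d:[k+1]\to[k]$ by
multiplying the following diagrams on both sides by the appropriate idempotents
$\pi$: the $r$th simple transposition; the identity with an isolated first point
added to its top row; and the identity with an isolated first point added to its
bottom row. Under $\psi_n$, the morphism $s_r$ swaps two adjacent entries, $d$
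deletes the first entry, and
$$
u(a_1,\dots,a_k)=\sum_{b\notin\{a_1,\dots,a_k\}}(b,a_1,\dots,a_k).
$$

\begin{lemma}\label{pres}
The locally unital algebra $H_t$ is generated by the morphisms $s_r$, $u$ and
$d$, subject only to the Coxeter relations of $S_k$ on each $[k]$ and the
relations
\begin{gather}
us_r=s_{r+1}u,\qquad s_rd=ds_{r+1},\label{H1}\\
s_1u^2=u^2,\qquad d^2s_1=d^2,\label{H2}\\
du=t-k\quad\text{on }[k],\label{H3}\\
ds_1u=ud-1\quad\text{on }[k]\text{ for }k\geq1.\label{H4}
\end{gather}
\end{lemma}

\begin{proof}
The relations are immediate from the formulae for the action on tuples.

For a bijection $\phi$ from a subset of $\{1,\dots,k\}$ to a subset of
$\{1,\dots,l\}$, let $D_\phi$ be the diagram that joins each $a$ to $\phi(a)$
and leaves the other points isolated. Every other diagram $D$ has two points of
one row in the same part, so $\pi_lD\pi_k=0$. Moreover, $\pi_lD_\phi\pi_k$ is
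$D_\phi$ plus a linear combination of such other diagrams. Hence the elements
$\pi_lD_\phi\pi_k$ form a basis of $\pi_lA\pi_k$.

Now work in the algebra defined by the presentation. Any $g\in S_{k+1}$ has the
form $g_1$ or $g_1s_1g_2$, where $g_1$ and $g_2$ fix $1$. By \eqref{H1},
\eqref{H3} and \eqref{H4}, $dgu$ is therefore a linear combination of words $g'$
and $g'udg''$ with $g',g''\in S_k$. Making this substitution in a word lowers
the number of pairs consisting of a letter $d$ and a letter $u$ to its right.
When no such pair is left, \eqref{H1} moves all permutations to the two ends.
Thus the morphisms from $[k]$ to $[l]$ are spanned by the elements
$$
g\,u^{l-j}d^{k-j}h\qquad(g\in S_l,\ h\in S_k,\ 0\leq j\leq\min(k,l)).
$$
By \eqref{H1} and \eqref{H2}, $u^{l-j}$ absorbs permutations of the first $l-j$
positions, $d^{k-j}$ absorbs permutations of the first $k-j$ positions, and
permutations of the last $j$ positions pass through both. So this element
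depends only on the bijection $\phi:h^{-1}(k-j+r)\mapsto g(l-j+r)$, where
$1\leq r\leq j$. Its image in $H_t$ is $\pi_lD_\phi\pi_k$, since the two act
alike on tuples. We have found a spanning set that maps bijectively to a basis.
\end{proof}

\subsection{Jucys-Murphy elements}
Define $x_1,\dots,x_k\in\End([k])$ by
$$
x_1:=ud-1,\qquad x_{r+1}:=s_rx_rs_r+s_r.
$$
Identify $\psi_n[k]$ with the module induced from the trivial module of
$S_{n-k}$, so that $g\otimes1$ is the tuple $(g(n-k+1),\dots,g(n))$. Then $s_r$
multiplies $g$ on the right by $(n-k+r\ \ n-k+r+1)$, and $x_r$ multiplies it on
the right by the Jucys-Murphy element $\sum_{a<n-k+r}(a\ \ n-k+r)$. The morphism
$d$ becomes the canonical surjection. It follows that the $x_r$ and $s_r$
satisfy the relations of the degenerate affine Hecke algebra, and that
$x_rd=dx_{r+1}$. Applying $\sigma$ gives $ux_r=x_{r+1}u$.

Whenever we consider $u:[k]\to[k+1]$ and $d:[k+1]\to[k]$, we write
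$$
m:=t-k-1.
$$
By \eqref{H3}, $x_1u=mu$ and $dx_1=md$. Hence $(x_1+1)(x_1-m)=ud(x_1-m)=0$ on
$[k+1]$. So $\End([k])$ receives a homomorphism from the level two degenerate
cyclotomic Hecke algebra $\cH_k$, which is the quotient of the degenerate affine
Hecke algebra by the relation
\begin{equation}\label{cyc}
(x_1+1)(x_1-t+k)=0.
\end{equation}
We set $\cH_0:=\kk$. It now follows from Lemma~\ref{pres} that $H_t$ is
generated by the algebras $\cH_k$ and the morphisms $u$ and $d$, subject only to
the following relations:
\begin{itemize}
\item[(a)] $x_1u=mu$, $dx_1=md$, $ux_r=x_{r+1}u$, $x_rd=dx_{r+1}$, and
\eqref{H1};
\item[(b)] $du=m+1$ and $ud=x_1+1$;
\item[(c)] $s_1u^2=u^2$ and $d^2s_1=d^2$;
\item[(d)] $ds_1u=x_1$.
\end{itemize}
Indeed, these relations hold, they imply the relations of the lemma, and they
express the $x_r$ in terms of the other generators.

\subsection{Homogeneous relations}
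For $i,j\in I$, let $Q_{i,j}(a,b):=0$ if $i=j$, and otherwise let
$Q_{i,j}(a,b):=(b-a)^{\delta_{j,i+1}}(a-b)^{\delta_{i,j+1}}$.

\begin{definition}\label{Kdef}
Let $K_t$ be the path algebra of the following quiver with relations. The
vertices are the words $\bi=(i_1,\dots,i_k)\in I^k$ for $k\geq0$. For each such
word, with $m=t-k-1$ and $m\bi:=(m,i_1,\dots,i_k)$, there are arrows
\begin{align*}
y_r&:\bi\to\bi\quad(1\leq r\leq k),&
\tau_r&:\bi\to s_r\bi\quad(1\leq r<k),\\
u&:\bi\to m\bi,&d&:m\bi\to\bi.
\end{align*}
The first group of relations consists of the cyclotomic quiver Hecke relations.
For paths starting at $\bi\in I^k$, they are
\begin{gather*}
y_1^{\delta_{i_1,-1}+\delta_{i_1,t-k}}=0,\qquad y_ry_s=y_sy_r,\\
\tau_ry_s=y_s\tau_r\ \ (s\neq r,r+1),\qquad
\tau_r\tau_s=\tau_s\tau_r\ \ (|r-s|>1),\\
\tau_ry_{r+1}-y_r\tau_r=y_{r+1}\tau_r-\tau_ry_r=\delta_{i_r,i_{r+1}},\qquad
\tau_r^2=Q_{i_r,i_{r+1}}(y_r,y_{r+1}),\\
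\tau_r\tau_{r+1}\tau_r-\tau_{r+1}\tau_r\tau_{r+1}=\delta_{i_r,i_{r+2}}
\frac{Q_{i_r,i_{r+1}}(y_{r+2},y_{r+1})-Q_{i_r,i_{r+1}}(y_r,y_{r+1})}
{y_r-y_{r+2}}.
\end{gather*}
In particular, if $k\geq1$ and $i_1\notin\{-1,t-k\}$, the idempotent $1_\bi$ is
zero. The remaining relations are:
\begin{itemize}
\item[(K1)] $uy_r=y_{r+1}u$, $u\tau_r=\tau_{r+1}u$, $y_rd=dy_{r+1}$ and
$\tau_rd=d\tau_{r+1}$.
\item[(K2)] If $m\neq-1$, the arrows $u:\bi\to m\bi$ and $d:m\bi\to\bi$ are
mutually inverse. If $m=-1$, they satisfy $du=0$ and $ud=y_1$.
\item[(K3)] $\tau_1u^2=0$ and $d^2\tau_1=0$.
\item[(K4)] If $m=i_1=-1$, then $d\tau_1u1_\bi=-1_\bi$.
\end{itemize}
\end{definition}

Give $y_r$ degree $2$. Give $\tau_r1_\bi$ degree $-2$ if $i_r=i_{r+1}$, and
otherwise the degree of the polynomial $Q_{i_r,i_{r+1}}$. Give $u$ and $d$
degree $1$ if $m=-1$, and degree $0$ otherwise. All of the relations are
homogeneous, so $K_t$ is $\Z$-graded.

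We use the following result, which is the Main Theorem of \cite{BK} together
with the formulae in \cite[\S3.3]{BK}. The algebra $\cH_k$ is generated by
elements $1_\bi\ (\bi\in I^k)$, $y_r$ and $\tau_r$, subject only to the first
group of relations above. Here $1_\bi$ is the projection onto the simultaneous
generalized eigenspace of $x_1,\dots,x_k$ with eigenvalues $i_1,\dots,i_k$, and
\begin{equation}\label{BKiso}
\begin{aligned}
x_r1_\bi&=(y_r+i_r)1_\bi,\\
s_r1_\bi&=\big(\tau_r\,g_{i_r,i_{r+1}}(y_r,y_{r+1})
-f_{i_r,i_{r+1}}(y_r,y_{r+1})\big)1_\bi.
\end{aligned}
\end{equation}
In this formula, $f_{i,i}=1$ and $f_{i,j}(a,b)=(i-j+a-b)^{-1}$ for $i\neq j$.
The $g_{i,j}$ are invertible power series depending only on $i$ and $j$, with
$g_{i,i}(a,b)=1+b-a$.

\begin{theorem}\label{KLR}
There is an isomorphism $K_t\cong H_t$ under which $1_\bi$, $y_r$ and $\tau_r$
correspond to the images of the elements of $\cH_k$ with the same names.
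\end{theorem}

\begin{proof}
We translate (a)--(d) one at a time using \eqref{BKiso}, at each step assuming
the earlier relations.

The first four relations in (a) say precisely that $u$ and $d$ are sums of
components $\bi\to m\bi$ and $m\bi\to\bi$, that $uy_r=y_{r+1}u$ and
$y_rd=dy_{r+1}$, and that
\begin{equation}\label{kill}
y_1u=0=dy_1.
\end{equation}
The power series in \eqref{BKiso} do not depend on $r$ or $k$. So \eqref{H1} is
then equivalent to the other two relations in (K1).

Consider (b). On a word of length $k+1$ that does not begin with $m$, both $ud$
and $x_1+1$ vanish, the latter by \eqref{cyc}. On a word beginning with $m$, the
relation is $ud=m+1+y_1$, and here $y_1=0$ if $m\neq-1$. Thus (b) becomes (K2)
on dividing $d$ by $m+1$ whenever $m\neq-1$. This rescaling does not affect
(K1), (K3) or (K4), so we keep the original $d$ for the rest of the calculation.
Note also that \eqref{kill} is redundant. It follows from the cyclotomic
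relation if $m\neq-1$, and from (K2) if $m=-1$.

For (c), the morphism $u^2:[k]\to[k+2]$ lands in words beginning with $(m-1,m)$,
and $y_1u^2=y_2u^2=0$. Likewise $d^2y_1=d^2y_2=0$. Since $f_{m-1,m}(0,0)=-1$, we
get
$$
(s_1-1)u^2=g_{m-1,m}(0,0)\,\tau_1u^2,\qquad
d^2(s_1-1)=d^2\tau_1\,g_{m,m-1}(y_1,y_2).
$$
The series $g$ are invertible, so (c) is equivalent to (K3).

Finally, multiply (d) on the right by $1_\bi$, where $\bi\in I^k$ and $k\geq1$.
Suppose that $i_1\neq m$. Then $d\tau_11_{m\bi}=0$, so
$$
ds_1u1_\bi=-du\,f_{m,i_1}(0,y_1)1_\bi=(m+1)(x_1-m)^{-1}1_\bi.
$$
This equals $x_11_\bi$ automatically, because \eqref{cyc} can be written as
$x_1(x_1-m)=m+1$. Now suppose that $i_1=m$. Then $i_1\neq t-k$, so $1_\bi=0$
unless $m=-1$. If $m=-1$, the cyclotomic relation gives $y_11_\bi=0$. Hence
$x_11_\bi=-1_\bi$ and $y_2u1_\bi=0$. Since also $y_1u=0$ and $du=0$, we have
$ds_1u1_\bi=d\tau_1u1_\bi$. Thus (d) is equivalent to (K4).
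\end{proof}

\begin{corollary}
For $t\in I$, the algebra $Par_t$ is Morita equivalent to the graded algebra
$K_t$. Each partition algebra $P_k(t)$ inherits a $\Z$-grading from $K_t$
through \eqref{stirling}.
\end{corollary}

\section{Morita and derived classification of blocks}

From now on, $p>0$ and $t\in\F_p$. We decompose $Par_t$ into blocks and show
that each has a chain in the sense of Definition~\ref{chaindef}. The Morita
classification follows at once. The derived equivalences are constructed in the
last subsection.

\subsection{Blocks and their strata}\label{sblocks}
Let $\kappa$ be a $p$-core with $|\kappa|\equiv t$. Let $\Lambda_{\kappa,j}$ be
the set of $p$-restricted partitions $\mu$ such that $D(\mu)$ lies in
$b_{\kappa,j}$, and put
$$
\Lambda_\kappa:=\bigsqcup_{j\geq0}\Lambda_{\kappa,j},\qquad
B_\kappa:=\bigoplus_{\mu,\nu\in\Lambda_\kappa}e_\mu Ae_\nu.
$$
By Lemma~\ref{cores}(2), each $p$-restricted partition lies in exactly one of
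these sets $\Lambda_\kappa$.

\begin{theorem}\label{blocks}
The blocks of the basic algebra of $Par_t$ are the algebras $B_\kappa$ for the
$p$-cores $\kappa$ with $|\kappa|\equiv t$. The sequence
$(\Lambda_{\kappa,j})_{j\geq0}$ is a chain for $B_\kappa$, and its $j$th stratum
is the basic algebra of $b_{\kappa,j}$.
\end{theorem}

\begin{proof}
By Theorem~\ref{proj} and Lemma~\ref{cores}(1), for all large $n\equiv t$,
\begin{equation}\label{whichblock}
\mu\in\Lambda_\kappa\quad\Longrightarrow\quad
\psi_nX(\mu)\text{ lies in the block of $\kk S_n$ with $p$-core }\kappa.
\end{equation}
Since $\psi_n$ is injective on $e_\mu Ae_\nu$ for large $n$, this space is zero
unless $\mu$ and $\nu$ belong to the same set $\Lambda_\kappa$. So the basic
algebra of $A$ is $\bigoplus_\kappa B_\kappa$. An algebra with a chain is
indecomposable by (I1) and (C3), so it remains to verify (C1)--(C3).

Fix $j$, and put $k:=|\kappa^{(j)}|$ and $b:=b_{\kappa,j}$. The elements of
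$\Lambda_\kappa$ of size less than $k$ are those of
$\Lambda_{\kappa,0},\dots,\Lambda_{\kappa,j-1}$. By the last sentence of
\S\ref{sstd} and the previous paragraph, $N_j=B_\kappa\cap J_k$. Hence
$$
B_\kappa/N_j=\bigoplus_{\mu,\nu\in\Lambda_\kappa}e_\mu A_ke_\nu,
$$
and (C2) is \eqref{cartan}.

Let $e\in\kk S_k$ be the image of $e_{\Lambda_{\kappa,j}}$ in $A_k$. The stratum
$eA_ke=ebe$ is the basic algebra of $b$, so it is indecomposable and symmetric.
The bimodules $be$ and $eb$ are projective over $ebe$, and
$be\otimes_{ebe}eb\cong b$. As $A_k1_k$ and $1_kA_k$ are free over $\kk S_k$, it
follows that $A_ke$ and $eA_k$ are projective over $ebe$. Moreover,
$$
A_ke\otimes_{ebe}eA_k\cong A_k1_k\otimes_{\kk S_k}b\otimes_{\kk S_k}1_kA_k
$$
is a summand of the left hand side of \eqref{tri}, so it embeds in $A_k$ by
multiplication. These properties survive truncation by the idempotents
$e_\mu\ (\mu\in\Lambda_\kappa)$. This proves (C1).

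By Lemma~\ref{link} with $\rho=\kappa$, there is $\nu\in\Lambda_{\kappa,j+1}$
with $e_\nu\Delta(\kappa^{(j)})\neq0$. The module $\Delta(\kappa^{(j)})$ is a
quotient of a direct sum of copies of $\Delta(be)=A_ke$. Thus $e_\nu A_ke\neq0$,
which is (C3).
\end{proof}

To locate the blocks inside $K_t$, let $\alpha_i\ (i\in I)$ be the standard
basis of $\Z^I$, and work modulo $\sum_{i\in I}\alpha_i$. For a partition
$\lambda$, let $\cont(\lambda)$ be the sum of the $\alpha_i$ over the residues
$i$ of its nodes. Two partitions have the same content in this sense if and only
if they have the same $p$-core. For $\bi\in I^k$, choose $a\in\N$ with
$a\equiv t-k$ and put
$$
\cont(\bi):=\alpha_0+\alpha_1+\cdots+\alpha_{a-1}
+\alpha_{i_1}+\cdots+\alpha_{i_k}.
$$
The arrows in Definition~\ref{Kdef} preserve content. Let $K_\kappa$ be the
summand of $K_t$ obtained by keeping only the vertices of content
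$\cont(\kappa)$.

\begin{corollary}\label{Kblock}
The algebra $B_\kappa$ is Morita equivalent to $K_\kappa$.
\end{corollary}

\begin{proof}
For large $n\equiv t$, the functor $\psi_n$ sends the summand of $[k]$ defined
by $1_\bi$ to $E_{i_k}\cdots E_{i_1}\triv_{S_{n-k}}$. If this is non-zero, it
lies in the block of content $\cont(\bi)$. Now use \eqref{whichblock} and
Theorem~\ref{KLR}.
\end{proof}

\subsection{Morita equivalences}
A $p$-core $\kappa$ determines the parameter $t\equiv|\kappa|$, so $B_\kappa$ is
defined unambiguously for every $p$-core.

\begin{theorem}\label{morita}
If $B_\kappa$ and $B_{\kappa'}$ are Morita equivalent, then $\kappa=\kappa'$.
\end{theorem}

\begin{proof}
There is an isomorphism $B_\kappa\cong B_{\kappa'}$ matching the distinguished
idempotents. By Theorem~\ref{unique}, it matches the chains from
Theorem~\ref{blocks}, so it induces isomorphisms between their strata. Hence
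$b_{\kappa,j}$ is Morita equivalent to $b_{\kappa',j}$ for every $j$. In
particular $Z(\kappa)=Z(\kappa')$, and Lemma~\ref{cores}(3) applies.
\end{proof}

\begin{remark}
The non-simple blocks in characteristic zero also have chains. All of their
strata are equal to $\kk$, so the invariant used here carries no information, in
agreement with the theorem of Comes and Ostrik.
\end{remark}

\subsection{Derived equivalences}
Let $\cC_\kappa$ be the full subcategory of $\cC_t$ consisting of finite direct
sums of the $X(\mu)$ for $\mu\in\Lambda_\kappa$. It is equivalent to the
category of finitely generated projective right $B_\kappa$-modules. There is no
need to distinguish left from right, since $\sigma$ gives rise to an isomorphism
$B_\kappa\cong B_\kappa^{\mathrm{op}}$.

For the moment, take $\kk=\F_p$. Fix a non-principal ultrafilter on $\N$, and
say that a property holds for \emph{almost all} $w$ if it holds on a set in the
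ultrafilter. For $a\in\Z$, let $\cM_a$ be the following additive $\F_p$-linear
category. An object is a sequence $(V_w)$ of finite-dimensional
$\F_pS_{a+pw}$-modules, defined for almost all $w$. A morphism is a sequence of
homomorphisms defined for almost all $w$, two sequences being identified if they
agree for almost all $w$. Reading $a$ modulo $p$ in the notation $\cC_a$, there
is a functor
$$
\Psi:\cC_a\to\cM_a,\qquad X\mapsto(\psi_{a+pw}X).
$$
Let $\cM_a^\circ$ be its essential image. The functors $E,F,E_i,F_i$ act on
sequences termwise.

\begin{lemma}\label{ultra}
\begin{enumerate}
\item $\Psi$ is fully faithful, and $\cM_a^\circ$ is closed under summands.
\item $E$ and $F$ send $\cM_a^\circ$ to $\cM_{a+1}^\circ$ and
$\cM_{a-1}^\circ$, respectively.
\item For each $V\in\cM_a^\circ$ and $i\in\F_p$, there is an $r$ such that
$F_i^rV=0$.
\item $\Psi$ identifies $\cC_\kappa$ with the category of all
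$V\in\cM_{|\kappa|}^\circ$ such that $V_w$ is a $b(\kappa,w)$-module for almost
all $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{SW}, $\psi_{a+pw}$ is bijective on $\Hom(X,Y)$ for all large $w$.
The set $\Hom(X,Y)$ is finite, so any sequence of its elements takes one and the
same value for almost all $w$. Thus $\Psi$ is fully faithful. The second
assertion follows because idempotents split in $\cC_a$.

(2) By (1), it suffices to consider the objects $\Psi(k)$. We have
$FU_n^{\otimes k}\cong(U_{n-1}\oplus\triv)^{\otimes k}$, which deals with $F$.
This also shows that $U_n^{\otimes k}$ is a summand of $FU_{n+1}^{\otimes k}$.
Hence $EU_n^{\otimes k}$ is a summand of
$EFU_{n+1}^{\otimes k}\cong U_{n+1}^{\otimes(k+1)}$.

(3) Again we may take $V=\Psi(k)$. For $n\geq2k$, the class of $U_n^{\otimes k}$
in the Grothendieck group is a sum of classes $[S(\lambda(n))]$ with
$|\lambda|\leq k$, by Theorem~\ref{char0}(2). The exact functor $F_i$ acts on
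such classes by removing nodes of residue $i$. Removing one never creates
another removable node of the same residue, and $\lambda(n)$ has at most $k+1$
removable nodes. So $F_i^{k+2}U_n^{\otimes k}=0$.

(4) This follows from (1) and \eqref{whichblock}.
\end{proof}

\begin{theorem}\label{derived}
Let $\kk$ be any field of characteristic $p$, and let $\kappa$ and $\kappa'$ be
$p$-cores. There is a triangulated equivalence
$K^b(\cC_\kappa)\simeq K^b(\cC_{\kappa'})$ between bounded homotopy categories,
and it extends to a derived equivalence between $B_\kappa$ and $B_{\kappa'}$.
\end{theorem}

\begin{proof}
It is enough to treat the case that $\kappa,\kappa',i,m$ are as in
Theorem~\ref{CR}. Assume first that $\kk=\F_p$. Let $\Theta_w^\vee$ be the
complex of functors that is right adjoint to $\Theta_w$. Its term in degree $r$
is a summand of $E_i^rF_i^{m+r}$. The unit
$\eta_w:\mathrm{Id}\to\Theta_w^\vee\Theta_w$ and the counit
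$\varepsilon_w:\Theta_w\Theta_w^\vee\to\mathrm{Id}$ are natural chain maps.
Since $\Theta_w$ induces an equivalence of homotopy categories, their values on
any module are homotopy equivalences.

For $X\in\cC_\kappa$, apply $\Theta_w$ to the $w$th term of $\Psi X$. This gives
a complex in $\cM_{|\kappa'|}$ whose term in degree $-r$ is a summand of
$E_i^{m+r}F_i^r\Psi X$. By Lemma~\ref{ultra}, the complex is bounded, and it
comes from a complex in $\cC_{\kappa'}$ depending functorially on $X$. The same
applies to the complexes $\Theta_w^\vee$. We obtain linear functors to
categories of bounded complexes
$$
\Theta:\cC_\kappa\to\mathrm{Ch}^b(\cC_{\kappa'}),\qquad
\Theta^\vee:\cC_{\kappa'}\to\mathrm{Ch}^b(\cC_\kappa),
$$
which we extend to bounded complexes by taking total complexes. The sequences
$(\eta_w)$ and $(\varepsilon_w)$ define natural chain maps
$\eta:\mathrm{Id}\to\Theta^\vee\Theta$ and
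$\varepsilon:\Theta\Theta^\vee\to\mathrm{Id}$.

Fix $X\in\cC_\kappa$. For almost all $w$, choose a homotopy inverse to the value
of $\eta_w$ on $(\Psi X)_w$, together with the two homotopies. The resulting
sequences are morphisms in $\cM_{|\kappa|}$. As $\Psi$ is fully faithful, they
come from morphisms in $\cC_\kappa$ satisfying the same equations. So $\eta_X$
is a homotopy equivalence. Similarly, $\varepsilon_{X'}$ is a homotopy
equivalence for each $X'\in\cC_{\kappa'}$.

Now let $\kk$ be arbitrary. The idempotents $e_\mu$ were chosen over $\F_p$, so
$\cC_\kappa$ and $\cC_{\kappa'}$ are obtained from their versions over $\F_p$ by
extending scalars in the morphism spaces. The functors, chain maps and
homotopies just constructed all extend. Thus $\eta$ and $\varepsilon$ are
morphisms of triangulated functors that are invertible on the objects of
$\cC_\kappa$ and $\cC_{\kappa'}$. These objects generate the bounded homotopy
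categories, so $\Theta$ and $\Theta^\vee$ are quasi-inverse equivalences between
$K^b(\cC_\kappa)$ and $K^b(\cC_{\kappa'})$.

Finally, since $\Theta$ is a functor to complexes, and not only to the homotopy
category,
$$
M:=\bigoplus_{\mu\in\Lambda_\kappa,\ \nu\in\Lambda_{\kappa'}}
\Hom\big(X(\nu),\Theta X(\mu)\big)
$$
is a complex of $(B_\kappa,B_{\kappa'})$-bimodules. The functor
$-\otimes^{\mathbf L}_{B_\kappa}M$ between the derived categories of right
modules preserves coproducts. On the compact objects, which form
$K^b(\cC_\kappa)$, it is the equivalence $\Theta$. Both derived categories are
compactly generated, so this functor is an equivalence; see \cite[\S4.2]{Kel}.
\end{proof}

\end{document}
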